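# Remote Entanglement of Superconducting Qubits at the Superradiant Limit of Spin Quantum Memories

Claude

*Autonomous unpublished manuscript*

## Abstract

Spin memories can link superconducting processors through optical fiber without a strong optical pump. When spin control is fast, the link is limited by the coupling $g$ of each spin to a microwave or phonon resonator with intrinsic loss rate $\kappa$. Existing spin-memory schemes obtain at most one Bell pair per microwave photon, at a rate at most linear in the number $N$ of spins. We propose a heralded scheme in which a half-excited Dicke state emits the photon while parity gates write its emission time to nuclear spins. One photon then yields several Bell pairs, with no error from loss. For $Ng\ll\kappa$, the rate is $\Gamma\log_2(\kappa/\Gamma)$ to leading order, where $\Gamma=\lfloor (N+1)^2/4\rfloor g^2/\kappa$. We prove that no adaptive protocol with bounded mean photon number improves on this expression, including its prefactor. At every coupling strength, the scheme is optimal up to a constant factor.

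## I. Introduction

Superconducting processors in separate dilution refrigerators need shared entanglement to work as one computer. Optical fiber can carry that entanglement, but parametric microwave-optical interfaces require pumps that heat the refrigerator [1,2].

Building on a phononic interface [3], Kurokawa *et al.* proposed using a color center as a memory between the two frequency bands, and estimated a rate of 10–40 kHz [4]. More recently, Goto *et al.* predicted 5.3 kHz at fidelity 0.91 for a single-center transducer [5]. Li *et al.* predicted microwave-optical pair rates of 3.0 kHz for a magnetically coupled spin, 3.7 kHz for an atomic ensemble, and 28.3 kHz for a phonon-coupled spin [6]. These schemes use single spins, parallel memories, or one collective excitation, so their microwave emission rates are at most linear in the number of spins.

A half-excited Dicke state radiates at a rate quadratic in that number [7]. Casabone *et al.* raised the question of how a quantum transducer could use such a state [8]. The obstacle is that neighboring Dicke states also radiate, so a qubit stored in two of them leaks down the ladder. Engineered level shifts can isolate one transition [9]. Dirnegger *et al.* recently studied a half-excited transducer and found that their approach requires an anharmonic resonator, with further transition-selective control for superpositions [10].

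In this article, we use the Dicke state only as an antenna and store the quantum information elsewhere. This gives the quadratic rate with a linear resonator. We gain a further logarithmic factor by adapting the known ideas of carrying several qubits on one photon [11,12] and recording a photon's time bin in a small memory [13]. We then prove a matching upper bound for all protocols. Earlier general bounds on entangling rates are linear in the coupling [14,15], and separability criteria determine when noise prevents entanglement altogether [16,17]. To our knowledge, the capacity of a weakly coupled, lossy spin interface has not previously been determined, even for one spin.

## II. Entanglement generation protocol and model

Each node contains a superconducting processor, a resonator $b$, $N$ electron spins, and nuclear spin memories. With $\hbar=1$, the resonator and the spins obey

$$
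\dot\rho=-i[H,\rho]+\kappa_1\mathcal D[b]\rho+\kappa_2\mathcal D[b^\dagger]\rho,\qquad H=g(b^\dagger S+bS^\dagger). \tag{1}
$$

Here $S=\sum_j\sigma_j^-$ and $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. The rates are $\kappa_1=\kappa(1+n_{\rm th})$ and $\kappa_2=\kappa n_{\rm th}$. Unless stated otherwise, the bath occupation $n_{\rm th}$ is zero and the spins do not dephase.

Each processor may apply any operation to its own qubits and resonator. The spins of both nodes may undergo any joint operation (Sec. III). These operations are ideal and instantaneous, local memory is unrestricted, and classical communication is free. The only quantum connection between a processor and the spins is $H$.

A rate $R$ is *achievable* if protocols of duration $t\to\infty$, starting without shared entanglement, deliver $\lceil Rt\rceil$ Bell pairs between the processors with joint fidelity tending to one. The time-averaged mean photon number of each resonator must not exceed a fixed value $\bar n\ge1$. The capacity $Q$ is the supremum of achievable rates.

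Let $|D_k\rangle$ be the symmetric state with $k=\lceil N/2\rceil$ excitations. Then

$$
S|D_k\rangle=\sqrt\Lambda\,|D_{k-1}\rangle,\qquad \Lambda=k(N-k+1)=\left\lfloor\frac{(N+1)^2}{4}\right\rfloor=\|S\|^2 . \tag{2}
$$

We write

$$
G=g\sqrt\Lambda,\qquad \Gamma=G^2/\kappa,\qquad x=G^2/\kappa^2 . \tag{3}
$$

The protocol has two stages. Each node first entangles its processor with its nuclear spins. Entanglement swapping over the optical link then connects the two processors.

## III. Remote entanglement and gates between solid-state spins

Two-photon interference heralds entanglement between color centers [18]. With nuclear spins protecting the stored data, repeated attempts give deterministic gates between any two centers, in the same node or in different nodes [19]. Optical loss therefore affects the gate time. These gates suffice to prepare $|D_k\rangle$ [20] and to swap entanglement.

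We also use a *parity gate*, which flips a chosen memory qubit when the number of excited electrons differs in parity from $k$. It consists of $N$ CNOT gates and a fixed bit flip.

The parity gate can also be performed in one parallel step. Encode the memory qubit in one nuclear spin per center, with $|+\rangle_{\rm n}=|0\cdots0\rangle$ and $|-\rangle_{\rm n}=|1\cdots1\rangle$. A controlled-$Z$ between each electron and its own nucleus then applies one logical bit flip per excited electron.

## IV. Entanglement generation between the superconducting qubits and the spins

An attempt uses $q$ memory qubits and $d=2^q$ time bins of length $\tau$. Choose a Gray code $y_1,\dots,y_d$, that is, a list of all $q$-bit words in which consecutive words differ in one bit, with $y_d=0$.

1. Prepare the electrons in $|D_k\rangle$, the memory in $|0\rangle_{\rm n}$, and the resonator in vacuum.
2. During each bin, couple the resonator to the processor's waveguide at rate $\kappa$, and empty it at the end of the bin. The processor stores one temporal mode per bin, specified in Appendix A.
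3. After each bin $l<d$, apply the parity gate to the bit in which $y_l$ and $y_{l+1}$ differ.
4. Count the excited electrons. Measure the total photon number of the $d$ stored modes without resolving the bin. Accept if the results are $k-1$ and $1$.

The Hamiltonian conserves the total number of excitations. In an accepted attempt, the only excitation missing from the spins is in the processor, so none was lost.

If the photon was emitted in bin $l$, gates $l,\dots,d-1$ flip their targets, and the memory ends in $y_l\oplus y_d=y_l$. Permutation symmetry leaves the electrons in $|D_{k-1}\rangle$ for every $l$. The unnormalized state is therefore

$$
|D_{k-1}\rangle_{\rm e}\otimes\beta\sum_{l=1}^{d}\alpha_k^{\,l-1}\alpha_{k-1}^{\,d-l}\,|y_l\rangle_{\rm n}|1_l\rangle_{\rm sc}. \tag{4}
$$

Here $\alpha_m$ is the amplitude for $|D_m\rangle$ to emit nothing during one bin, and $\beta$ is the amplitude for $|D_k\rangle$ to emit one photon into the stored mode.

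The processor equalizes the known coefficients in Eq. (4) with a diagonal filter. On success it shares exactly $q$ Bell pairs with the memory. No blockade is needed, because the count rejects every further step down the Dicke ladder.

To state the success probability, define

$$
\theta=x(\kappa\tau-1+e^{-\kappa\tau}),\qquad p=\theta+\tfrac{x}{2}(1-e^{-\kappa\tau})^2 . \tag{5}
$$

For $\theta\le1/2$, Appendix A shows that the success probability, including the filter, satisfies

$$
P\ge d\,p\,(1-2\theta)^2(1-\theta)^{2d-2}, \tag{6}
$$

and that the mean photon number never exceeds one. This bound holds for every $N$, $g$, and $\kappa$, without adiabatic elimination.

## V. Entanglement generation rate between remote superconducting qubits

The two nodes repeat their attempts independently and store the successful pairs. Swapping converts one pair from each node into one pair between the processors. The rate is

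$$
R_{\text{sc-sc}}=\frac{qP}{d\tau}\ \ge\ \frac{q\theta}{\tau}\,[1-2(d+1)\theta]. \tag{7}
$$

For long bins, $\theta/\tau$ approaches $\Gamma$, which is about $N^2g^2/4\kappa$ at large $N$.

Other protocols could use squeezing, bosonic codes, error correction, or feedback. Let $s_-$ and $s_+$ bound the time averages of $\langle S^\dagger S\rangle$ and $\langle SS^\dagger\rangle$ in such a protocol. Appendix B proves that, at any temperature and for every $\mu>0$, an achievable rate obeys

$$
R\ln2\le\frac{g^2}{\kappa_1}\left[s_-\ln\!\left(1+\frac{\kappa_1}{\kappa_2+\mu}\right)+s_+\right]+\mu(\bar n+1). \tag{8}
$$

It also proves a bound suited to strong coupling,

$$
R\ln 2\le2G\left(\sqrt{\bar n+1}+\sqrt{\bar n}\right). \tag{9}
$$

We may always take $s_\pm=\Lambda$. At zero temperature, the choice $\mu=\Gamma/(\bar n+1)$ then gives

$$
Q\le\frac{\Gamma}{\ln2}\left[2+\ln\!\left(1+\frac{\bar n+1}{x}\right)\right]. \tag{10}
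$$

Equations (7) and (10) meet at weak coupling (Appendix C). For fixed $\bar n$, and uniformly in $N$,

$$
\boxed{\,Q=[1+o(1)]\,\frac{\Lambda g^2}{\kappa}\log_2\frac{\kappa^2}{\Lambda g^2}\qquad(x\to0).\,} \tag{11}
$$

The protocol of Sec. IV attains this rate with exact Bell pairs. At arbitrary coupling, a suitable choice of $q$ and $\tau$ gives

$$
\frac{\Gamma}{20}\log_2\!\left(1+\frac\kappa G\right)\le R_{\text{sc-sc}}\le Q\le C_{\bar n}\,\Gamma\log_2\!\left(1+\frac\kappa G\right), \tag{12}
$$

where $C_{\bar n}$ depends only on $\bar n$. The capacity thus grows quadratically with $N$, apart from the logarithm, until $Ng\sim\kappa$. Beyond that point it is of order $Ng$.

The leading term can also be found with noise. Give each electron a dephasing term $\gamma\mathcal D[\sigma_j^+\sigma_j^-]$. For fixed $N$, as $x$, $n_{\rm th}$, and $\gamma/\kappa$ tend to zero in any ratio,

$$
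Q=[1+o(1)]\,\Gamma\log_2\frac{1}{x+n_{\rm th}} . \tag{13}
$$

Appendix D proves this using a variant of the protocol followed by distillation.

## VI. Discussion

### A. Comparison to single-spin and single-excitation schemes

A single spin, uncorrelated spins with zero mean dipole, and an ensemble with at most one excitation all allow $s_-=N$. This class includes the spin interfaces of Refs. [4–6].

At zero temperature, energy balance limits the mean photon flux extracted from an undriven resonator to

$$
\max_{n\ge0}\left(2g\sqrt{s_-n}-\kappa n\right)=Ng^2/\kappa . \tag{14}
$$

This bounds the emission protocols of Refs. [4,6], which yield at most one pair per photon. At weak coupling, Eq. (11) exceeds it by the factor $(\Lambda/N)\log_2(1/x)$. The improvement is unbounded even for $N=1$.

Better control cannot give this class a quadratic rate. Since $SS^\dagger\le S^\dagger S+N$, Eq. (8) with $s_+=2N$ and $\mu=Ng^2/[\kappa(\bar n+1)]$ yields

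$$
R\le\frac{Ng^2}{\kappa\ln2}\left[3+\ln\!\left(1+\frac{(\bar n+1)\kappa^2}{Ng^2}\right)\right]. \tag{15}
$$

Table I evaluates these expressions for the loss rate of Ref. [4] and a kilohertz coupling, typical of magnetically coupled spins [6]. This coupling is one thousandth of that assumed in Ref. [4]. With 29 spins, our protocol already exceeds the bound (15) on all adaptive protocols in the earlier class.

**Table I.** Rates in kHz for $g/2\pi=1$ kHz, $\kappa/2\pi=500$ kHz, and $\bar n=1$, in the model of Sec. II. Our protocol uses $q=4$ and $\kappa\tau=2$, so an attempt lasts 10.2 μs.

| $N$ | 1 | 9 | 29 | 99 |
|---|---|---|---|---|
| Earlier emission schemes, Eq. (14), at most | 0.013 | 0.12 | 0.37 | 1.3 |
| Any protocol with $s_-=N$, Eq. (15), at most | 0.30 | 2.3 | 6.8 | 21 |
| **This protocol, from Eq. (6), at least** | **0.037** | **0.94** | **8.2** | **64** |
| Any protocol, Eq. (10), at most | 0.28 | 5.4 | 40 | 332 |

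### B. Comparison to storing the qubit in the Dicke ladder

A qubit stored in adjacent Dicke states is directly exposed to relaxation and disorder [10]. In our scheme, spin relaxation at zero temperature removes an excitation, so the herald rejects it. Independent dephasing matters only insofar as it reveals the emission time.

Suppose that spin $j$ couples with strength $g\xi_j(t)$, where the $\xi_j$ are independent, identically distributed, bounded complex processes. This describes unequal couplings, detunings, and phase noise of any spectrum. Let $m_l\neq0$ and $v_l$ be the mean and variance of $\xi_j$ after weighted averaging over bin $l$. In the limit $g\to0$ at fixed $d$ and $\tau$, Appendix D gives the joint infidelity of the $q$ pairs as

$$
1-F\le\frac{2}{N+1}\,\max_l\frac{v_l}{|m_l|^2}. \tag{16}
$$

For Markovian dephasing, the right-hand side is at most $2(e^{\gamma d\tau}-1)/(N+1)$. Adding spins therefore raises the rate and lowers this error. Noise common to all spins is not suppressed.

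### C. Perspectives

Equations (7)–(13) describe the limit set by the spin-resonator coupling. If that coupling can be switched off during gates, finite gate times replace $d\tau$ in Eq. (7) by $d(\tau+\tau_{\rm g})+\tau_{\rm c}$. Here $\tau_{\rm g}$ is the overhead per bin, and $\tau_{\rm c}$ covers preparation, counting, and swapping. For fixed $N$, Eq. (11) is unchanged, because $\tau$ and $d/q$ diverge as $g\to0$.

At finite coupling the overhead matters. Assuming $\tau_{\rm c}=50$ μs, about one full cycle of Ref. [4], and negligible $\tau_{\rm g}$, the 64 kHz entry in Table I becomes 10.8 kHz. At the megahertz coupling assumed in Ref. [4], spin initialization, optical entanglement, and readout dominate the cycle, and our scheme does not shorten those steps.

We have also assumed an ideal resonator port and error-free gates. A lossy intermediate resonator leaves the upper bounds valid but lowers the achieved rate. Gate errors and control heating grow with $N$ and are not evaluated here. A modest first test would use three spins, for which $\Lambda=4$ already exceeds the linear value.

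## VII. Conclusion

We proposed a spin-memory link that uses the superradiant emission rate and obtains several exact Bell pairs from each heralded microwave photon. At weak coupling, it raises the rate from order $Ng^2/\kappa$ to order $(N^2g^2/\kappa)\log(\kappa/Ng)$. A matching upper bound shows that it attains the capacity to leading order. At any coupling, it is optimal up to a constant factor.

## Appendix A: Success probability of the protocol

Consider one bin in the interaction picture with respect to the resonator, waveguide, and loss continuum. Let $\Omega$ be their joint vacuum. The total linewidth is $2\kappa$, so

$$
b(t)\Omega=0,\qquad [b(t),b(s)^\dagger]=e^{-\kappa|t-s|}.
$$

Let $U(t,s)$ be the propagator of $g[b(t)^\dagger S+b(t)S^\dagger]$. For a unit spin vector $\chi$ and any linear combination $c$ of annihilation operators, commuting $c$ through $U$ gives

$$
c\,U(t,s)\chi\Omega=-ig\int_s^t[c,b(t')^\dagger]\,U(t,t')\,S\,U(t',s)\chi\Omega\,dt'. \tag{A1}
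$$

### 1. Amplitude for no emission

Put $h(t)=(1-e^{-\kappa t})/\kappa$ and $\theta(t)=G^2\int_0^th$, so that $\theta(\tau)=\theta$. Taking $c=b(t)$ in Eq. (A1) gives

$$
\|b(t)U(t,s)\chi\Omega\|\le G\,h(t-s). \tag{A2}
$$

The time derivative of $\langle\chi\Omega|U(t,s)|\chi\Omega\rangle$ is $-ig\langle S\chi\,\Omega|b(t)U(t,s)|\chi\Omega\rangle$, whose modulus is at most $G^2h(t-s)$. Integration and unitarity give, for $U=U(t,s)$,

$$
\begin{aligned}
|\langle\chi\Omega|U-1|\chi\Omega\rangle|&\le\theta(t-s),\\
\|(U-1)\chi\Omega\|^2=\|(U^\dagger-1)\chi\Omega\|^2&\le2\theta(t-s).
\end{aligned}\tag{A3}
$$

In particular, $|\alpha_k|$ and $|\alpha_{k-1}|$ are at least $1-\theta$.

Since $h'=1-\kappa h$, we have $\kappa\int_0^\tau h^2=\int_0^\tau h-h(\tau)^2/2$. By Eq. (A2), the mean photon number is at most $G^2h(\tau)^2\le2\theta\le1$.

### 2. Amplitude for emission

The processor stores the mode

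$$
c=\mathcal N^{-1/2}\left[\sqrt\kappa\int_0^\tau h(t)\,a_{\rm out}(t)\,dt+h(\tau)\,b(\tau)\right],
$$

where $a_{\rm out}=a_{\rm in}+\sqrt\kappa\,b$ and $\mathcal N=\kappa\int_0^\tau h^2+h(\tau)^2=p/G^2$. Its commutator with the resonator is

$$
w(s)=[c,b(s)^\dagger]=\mathcal N^{-1/2}\left[\kappa\int_s^\tau h(t)e^{-\kappa(t-s)}dt+h(\tau)e^{-\kappa(\tau-s)}\right].
$$

Thus $w\ge0$ and $\int_0^\tau w=\sqrt{\mathcal N}$.

Write $\Psi=|D_k\rangle\Omega$ and $\Psi'=|D_{k-1}\rangle\Omega$. Equation (A1) gives

$$
\beta=-ig\int_0^\tau w(s)M(s)\,ds,\qquad M(s)=\langle\Psi'|U(\tau,s)\,S\,U(s,0)|\Psi\rangle .
$$

Set $U(s,0)\Psi=\Psi+\delta$ and $U(\tau,s)^\dagger\Psi'=\Psi'+\delta'$. Using $S\Psi=\sqrt\Lambda\Psi'$ and $S^\dagger\Psi'=\sqrt\Lambda\Psi$, we obtain

$$
M(s)=\sqrt\Lambda\,\bigl[1+\langle\Psi|\delta\rangle+\langle\delta'|\Psi'\rangle\bigr]+\langle\delta'|S|\delta\rangle .
$$

Equation (A3) then implies

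$$
\left|\frac{M(s)}{\sqrt\Lambda}-1\right|\le\left[\sqrt{\theta(s)}+\sqrt{\theta(\tau-s)}\right]^2\le2\theta .
$$

The last step uses $\theta(s)+\theta(\tau-s)\le\theta(\tau)$, which holds because $h$ is increasing. Hence $|\beta|^2\ge p(1-2\theta)^2$.

The filter reduces all $d$ coefficients in Eq. (4) to the smallest modulus among them. This modulus is at least $|\beta|(1-\theta)^{d-1}$, which proves Eq. (6). Equation (7) follows from $p\ge\theta$ and Bernoulli's inequality.

## Appendix B: Upper bound for arbitrary protocols

Place one processor and its resonator on one side of a cut, and everything else on the other. A protocol interleaves Eq. (1) with local operations and classical communication (LOCC) across this cut. Additional local Lindbladians, including those of the other node, affect none of the steps below. To keep the operators bounded, we truncate $b$ at an arbitrarily high Fock level. No constant depends on that level.

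Suppose the protocol lasts for a time $t$ and reaches fidelity $1-\epsilon$ with a maximally entangled state of Schmidt rank $D$. Let $\Pi$ be the projector onto that state.

We interpolate analytically between the true evolution and one that is dominated by a separable evolution. The construction draws on the representation of a Hamiltonian by a looped cascade [21] and on the simulation of noisy interactions by local operations [16].

### 1. Analytic family of evolutions

Define $B=\sqrt{\kappa_1}\,b$ and $A=-igS/\sqrt{\kappa_1}$, so that $-iH=B^\dagger A-A^\dagger B$. Put

$$
m=\kappa_2+\mu,\qquad r^{-2}=1+\kappa_1/m,\qquad Y=\mu\,bb^\dagger+AA^\dagger .
$$

For $0\le\operatorname{Re}u\le1$ and $z=r^u$, consider

$$
\begin{aligned}
\mathcal L_u\rho&=K_u\rho+\rho K_u^\dagger+L_u\rho L_u^\dagger+\kappa_2\,b^\dagger\rho b,\\
K_u&=zB^\dagger A-A^\dagger B-(1-z)A^\dagger A-\tfrac12\left(B^\dagger B+\kappa_2bb^\dagger+uY\right),\\
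L_u&=B+(1-z)A .
\end{aligned}
$$

At $u=0$ this is Eq. (1). Direct expansion gives

$$
K_u^\dagger+K_u+L_u^\dagger L_u+\kappa_2bb^\dagger=-(1-|z|^2)A^\dagger A-(\operatorname{Re}u)\,Y, \tag{B1}
$$

$$
K_0^\dagger+K_u+L_0^\dagger L_u+\kappa_2bb^\dagger=-(1-z)A^\dagger A-\tfrac u2Y\equiv-X . \tag{B2}
$$

Run the same protocol with $\mathcal L_u$. Purify the initial state, dilate each LOCC step to an isometry, and record the time and type of every jump. The result is a vector $\psi_u$ in a fixed Hilbert space. It is analytic in $u$, because $K_u$ and $L_u$ are. Equation (B1) gives $\|\psi_u\|\le1$ throughout the strip.

### 2. The line $\operatorname{Re}u=1$

Let $K_b$ and $K_S$ be the terms of $K_u$ that act only on the resonator and only on the spins. For independent uniform phases $\zeta,\omega$ and a time step $\delta$, consider the product Kraus operator

$$
\begin{aligned}
&\left[1+\sqrt\delta\left(\zeta B+\omega\sqrt m\,b^\dagger\right)+\delta K_b\right]\\
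&\quad\otimes\left[1+\sqrt\delta\left(\zeta(1-z)A-\bar\zeta A^\dagger+\bar\omega z\sqrt{\kappa_1/m}\,A\right)+\delta K_S\right].
\end{aligned}
$$

On averaging over the phases, the product of the two $\sqrt\delta$ terms supplies $\delta(zB^\dagger A-A^\dagger B)$. The averaged map is $1+\delta\mathcal S+o(\delta)$, where

$$
\mathcal S\rho=\mathcal L_u\rho+A^\dagger\rho A+\mu\,b^\dagger\rho b+\frac{r^2\kappa_1}{m}A\rho A^\dagger . \tag{B3}
$$

As a limit of maps with product Kraus operators, $e^{t\mathcal S}$ preserves separability. It also preserves trace, by Eq. (B1) and $r^2\kappa_1/m=1-r^2$.

The added terms in Eq. (B3) are completely positive. The Dyson series therefore shows that $e^{t\mathcal S}-e^{t\mathcal L_u}$ is completely positive. LOCC steps preserve both separability and operator order, so the output under $\mathcal L_u$ is bounded above by a separable state.

A separable state has overlap at most $1/D$ with $\Pi$. Hence $\|\Pi\psi_u\|\le D^{-1/2}$ on this line. The Hadamard three-lines theorem now gives

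$$
\|\Pi\psi_u\|\le D^{-u/2}\qquad(0\le u\le1). \tag{B4}
$$

### 3. Small real $u$

For real $u\in[0,1]$, the operator $X$ is positive. Let $\Delta=1-\operatorname{Re}\langle\psi_0|\psi_u\rangle$ at the final time, and write $\langle X\rangle_u=\langle\psi_u|X|\psi_u\rangle$ at intermediate times. Equation (B1) gives

$$
(1+z)\int_0^t\langle X\rangle_u\,dt'\le1-\|\psi_u\|^2\le2\Delta ,
$$

where the last step is $\|\psi_0-\psi_u\|^2\ge0$.

By Eq. (B2), $d\langle\psi_0|\psi_u\rangle/dt'=-\langle\psi_0|X|\psi_u\rangle$. The LOCC isometries leave this overlap unchanged. The Cauchy–Schwarz inequality gives $\Delta^2\le\int\langle X\rangle_0\int\langle X\rangle_u$, and therefore

$$
\Delta\le\frac{2}{1+z}\int_0^t\langle X\rangle_0\,dt'\le\frac{utE}{2r^{u}} . \tag{B5}
$$

Here we used $1-z\le u\ln(1/r)$. The constant $E$ is any upper bound on the time average of $\langle A^\dagger A\rangle_0\ln r^{-2}+\langle Y\rangle_0$. These are expectations in the true protocol, so $E$ can be taken as the right-hand side of Eq. (8).

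Since $|\langle\psi_0|\psi_u\rangle|\le\|\Pi\psi_u\|+\sqrt\epsilon$, Eqs. (B4) and (B5) imply

$$
1-D^{-u/2}\le\sqrt\epsilon+\frac{utE}{2r^u}.
$$

Take $D\ge2^{Rt}$ and $u=2a/t$ with fixed $a>0$. Letting $t\to\infty$ and $\epsilon\to0$ gives $1-2^{-aR}\le aE$. Letting $a\to0$ gives $R\ln2\le E$, which is Eq. (8).

### 4. Strong coupling

Repeat the argument with $r=1$ and, for $\mu,\nu>0$,

$$
Y=\mu\,bb^\dagger+\nu\,b^\dagger b+g^2\left(S^\dagger S/\mu+SS^\dagger/\nu\right).
$$

Equations (B1) and (B2) still hold. The phase-averaged Kraus operator

$$
\left[1+\sqrt\delta\left(\zeta\sqrt\nu\,b+\omega\sqrt\mu\,b^\dagger\right)\right]\otimes\left[1-ig\sqrt\delta\left(\bar\zeta S^\dagger/\sqrt\nu+\bar\omega S/\sqrt\mu\right)\right]
$$

generates $-i[H,\cdot]$ and four added jump terms whose operators satisfy $\sum L^\dagger L=Y$. All other terms of $\mathcal L_u$ are local. On $\operatorname{Re}u=1$, a trace-preserving separable evolution therefore again dominates. We obtain

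$$
R\ln2\le\mu(\bar n+1)+\nu\bar n+G^2(1/\mu+1/\nu).
$$

Minimizing over $\mu$ and $\nu$ proves Eq. (9).

## Appendix C: Choice of the time bins

### 1. Weak coupling

Put $\ell=\ln(1/x)$ and $\tau=\ell/\kappa$. Let $d$ be the largest power of two not exceeding $1/(x\ell^2)$. Then

$$
\frac\theta\tau\ge\Gamma\left(1-\frac1\ell\right),\qquad 2(d+1)\theta\le\frac2\ell+2x\ell,\qquad q\ge\log_2\frac1x-2\log_2\ell-1 .
$$

Equation (7) gives the lower bound in Eq. (11), and Eq. (10) gives the upper bound. The error terms depend only on $x$ and $\bar n$.

### 2. Arbitrary coupling

If $G\ge\kappa/4$, choose $d=2$ and $\tau=1/(4G)$. Then $\kappa\tau\le1$. Since $y^2/e\le y-1+e^{-y}\le y^2/2$ for $0\le y\le1$, we have $1/(16e)\le\theta\le1/32$. Equation (7) gives $R_{\text{sc-sc}}\ge13G/(64e)$, which exceeds $G/(20\ln2)$. This suffices because $\Gamma\log_2(1+\kappa/G)\le G/\ln2$.

If $G<\kappa/4$, choose $\tau=1/\kappa$, and let $d\ge4$ be the largest power of two not exceeding $1/(4x)$. Then $\theta=x/e$ and $2(d+1)\theta<1/4$. Also $1+\kappa/G<1+\sqrt{8d}\le d^{3/2}$, so $q\ge\frac23\log_2(1+\kappa/G)$. Hence $R_{\text{sc-sc}}\ge(\Gamma/2e)\log_2(1+\kappa/G)$.

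These two cases prove the lower bound in Eq. (12). For $x\le1$, the upper bound follows from Eq. (10) and

$$
\ln\!\left(1+\frac{\bar n+1}{x}\right)\le\ln(\bar n+1)+2\ln\!\left(1+\frac\kappa G\right).
$$

For $x\ge1$, it follows from Eq. (9) and $G\le\Gamma\log_2(1+\kappa/G)$.

## Appendix D: Thermal noise and spin dephasing

### 1. Capacity with noise

Dephasing is local, so Eq. (8) still applies. Taking $s_\pm=\Lambda$ and $\mu=\Gamma/(\bar n+1)$ gives the upper bound in Eq. (13).

For the lower bound, fix $N$ and $\kappa\tau$. Start every bin with a fresh $|D_k\rangle$ and an empty resonator. Keep the bin if the spins end in the span of $|0\rangle=|D_k\rangle$ and $|1\rangle=|D_{k-1}\rangle$ and the stored mode contains at most one photon. Transfer both qubits to memory. A bin is kept with probability $1-o(1)$.

The Dyson series in $g$ converges uniformly for $n_{\rm th}\le1$ and $\gamma\le\kappa$. Its coefficients are continuous in these parameters, and a spin flip requires at least one factor of $g$ in the amplitude. The kept state therefore has populations, with the spin index first,

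$$
\rho_{00}=1-O(x+n_{\rm th}),\quad\rho_{01}=O(x+n_{\rm th}),\quad\rho_{10}=O(x),\quad\rho_{11}=p[1+o(1)].
$$

Its coherence $\lambda=\langle11|\rho|00\rangle$ satisfies $|\lambda|^2=p[1+o(1)]$.

Take $d$ kept bins and let each side project onto exactly one excitation. The success probability is

$$
d\rho_{11}\rho_{00}^{d-1}+d(d-1)\rho_{10}\rho_{01}\rho_{00}^{d-2}.
$$

The unnormalized overlap with $d^{-1/2}\sum_l|1_l\rangle|1_l\rangle$ is

$$
\rho_{11}\rho_{00}^{d-1}+(d-1)|\lambda|^2\rho_{00}^{d-2}.
$$

Choose $d=\lfloor1/[(x+n_{\rm th})\,|\ln(x+n_{\rm th})|]\rfloor$. Both expressions then equal $dp[1+o(1)]$, so the infidelity $\epsilon$ tends to zero.

The hashing inequality [22] states that distillable entanglement is at least the marginal entropy minus the joint entropy. After twirling, the former is $\log_2d$ and the latter is at most $1+2\epsilon\log_2d$. The rate is thus $[1-o(1)](p/\tau)\log_2d$. Finally, $p/\tau\ge\Gamma(1-1/\kappa\tau)$, and $\kappa\tau$ was arbitrary. This proves Eq. (13).

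### 2. Suppression of independent noise

Return to the protocol of Sec. IV. Phase noise commutes with the parity gates and the excitation count, so it can be absorbed into $\xi_j(t)$. Let $f_{jl}$ be the average of $\xi_j$ over bin $l$ with weight $w/\sqrt{\mathcal N}$. Its mean and variance are $m_l$ and $v_l$.

To first order in $g$, and after a filter proportional to $1/m_l$, the accepted vector is proportional to

$$
\sum_{l,j}\frac{f_{jl}}{m_l}\,\sigma_j^-|D_k\rangle\,|y_l\rangle|1_l\rangle .
$$

In the Dicke state, $\langle\sigma_j^+\sigma_j^-\rangle=k/N$, and $\langle\sigma_i^+\sigma_j^-\rangle=k(N-k)/[N(N-1)]$ for $i\ne j$. Tracing out the electrons and averaging over the independent processes gives a state proportional to

$$
\Lambda d\,|\Phi\rangle\langle\Phi|+kV,\qquad|\Phi\rangle=d^{-1/2}\sum_l|y_l\rangle|1_l\rangle .
$$

Here $V\ge0$ is the covariance matrix of the vector $(f_{jl}/m_l)_l$. Hence

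$$
1-F\le\frac{k\operatorname{Tr}V}{\Lambda d}\le\frac{1}{N-k+1}\max_l\frac{v_l}{|m_l|^2}.
$$

Since $N-k+1\ge(N+1)/2$, this proves Eq. (16).

For Markovian dephasing, $|\xi_j|=1$ and the mean of $\xi_j(t)$ is $e^{-\gamma t/2}$. Thus $m_l\ge e^{-\gamma d\tau/2}$ and $v_l\le1-m_l^2$, which gives the bound stated after Eq. (16).
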